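\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\lle}{\preccurlyeq}
\renewcommand{\Re}{\operatorname{Re}}

\title[Gauss's mean value formulas by Gauss sums]{Gauss's mean value formulas for class numbers\\ by way of Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the error term $O(N^{55/84+\eps})$, due to Jia, Luo, Song and Xiong, in Gauss's mean value formulas for class numbers of definite and indefinite binary quadratic forms. All four formulas are reduced to one double sum of quadratic Gauss sums. Shintani's functional equation, lattice point representations, stationary phase and exponent pairs are not needed. If quadratic Dirichlet $L$-functions have no zeros in $\Re s>7/8$, the same proof gives the exponent $13/20$.
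\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Gauss's mean value formulas}
Let $D\equiv0,1\pmod4$ be a non-square integer. We write $h(D)$ for the number of proper equivalence classes of primitive binary quadratic forms of discriminant $D$, counting only positive definite forms if $D<0$. If $D>0$, then $\varepsilon_D=(t+u\sqrt D)/2$ denotes the unit given by the smallest positive solution of $t^2-Du^2=4$. For all other integers $D$, both $h(D)$ and $h(D)\log\varepsilon_D$ are read as $0$.

The averages of $h(-4n)$ and of $h(4n)\log\varepsilon_{4n}$ over $n\le N$ were first considered by Gauss \cite[Articles 302 and 304]{Ga}. For negative discriminants, Chamizo and Iwaniec \cite{CI2} obtained the error exponent $29/44$, and Heath-Brown's work on the sphere problem \cite{HB99} lowered it to $21/32$. For positive discriminants, the leading term is due to Siegel \cite{Si}, the secondary term to Shintani \cite{Sh}, and the exponent $21/32$ to Chamizo and Ubis \cite{CU}. Recently Bellotti and Kerr \cite{BK} improved Heath-Brown's bound for the sphere, and Jia, Luo, Song and Xiong \cite{JLSX} used their estimates to reach $55/84$ for both signs. Our aim is to prove this last result more simply.

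\subsection{Main results}
The first two theorems are \cite[Theorems 1.1 and 1.2]{JLSX}.

\begin{theorem}\label{thm:neg}
For every $\eps>0$,
\begin{align*}
\sum_{n\le N}h(-4n)&=\frac{4\pi}{21\zeta(3)}N^{3/2}-\frac2{\pi^2}N+O_\eps(N^{55/84+\eps}),\\
\sum_{n\le N}h(-n)&=\frac{\pi}{18\zeta(3)}N^{3/2}-\frac3{2\pi^2}N+O_\eps(N^{55/84+\eps}).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:pos}
Put $C=\log2\pi-\zeta'(2)/\zeta(2)-1$. For every $\eps>0$,
\begin{align*}
\sum_{n\le N}h(n)\log\varepsilon_n&=\frac{\pi^2}{18\zeta(3)}N^{3/2}-\frac3{\pi^2}(C+\log N)N+O_\eps(N^{55/84+\eps}),\\
\sum_{n\le N}h(4n)\log\varepsilon_{4n}&=\frac{4\pi^2}{21\zeta(3)}N^{3/2}-\frac4{\pi^2}\Big(C+\frac83\log2+\log N\Big)N+O_\eps(N^{55/84+\eps}).
\end{align*}
\end{theorem}

The method also sharpens the conditional results.

\begin{theorem}\label{thm:cond}
Assume one of the following for all primitive non-principal quadratic characters $\chi$:
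\begin{enumerate}
\item[(a)] $L(s,\chi)\ne0$ for $\Re s>7/8$;
\item[(b)] $L(s,\chi)\ll_\eps(Q|s|)^\eps$ for $\Re s=1/2$ and every $\eps>0$, where $Q$ is the conductor of $\chi$.
\end{enumerate}
Then $55/84$ may be replaced by $13/20$ in Theorems~\ref{thm:neg} and~\ref{thm:pos}.
\end{theorem}

The corresponding exponents in \cite[Theorem 1.3 and Remark 1.4]{JLSX} are $0.6522\ldots$ and $0.6519\ldots$. Hypothesis (a) is contained in a result announced by OpenAI (see \cite[Section 1]{BK}); we keep it as a hypothesis.

\subsection{Relation with earlier proofs}
The proof in \cite{JLSX}, like those in \cite{CI2} and \cite{CU}, splits each mean value into a smoothed sum and a boundary sum, each with its own main term. The smoothed sum is dualized by Shintani's functional equation. The dual sum is turned into a lattice point sum, by reduced forms for one sign and by geodesic lengths for the other. It is then estimated by stationary phase and Bourgain's exponent pair, applied to an implicitly defined phase.

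We make no such splitting and never pass to the dual sum. Instead we use the reciprocity law for Gauss sums, which shows that the coefficients of our double sum are periodic in one variable. After a shift by multiples of the period, all that is needed is the first and second derivative test for the integral of an explicit rational phase. This is Section~\ref{sec:exp}, and it is the main new step. The signs of the discriminant are treated together.

Two deep theorems are common to our proof and the earlier one: Heath-Brown's quadratic large sieve \cite{HB95}, and the Weyl bound for quadratic characters, due to Conrey and Iwaniec \cite{CoI}. They are stated in \eqref{eq:HB} and \eqref{eq:CI}. Everything else that we quote is classical, and no result of \cite{BK} or \cite{JLSX} is assumed.

Several ideas are borrowed. The two bounds of Section~\ref{sec:char}, and the way they are combined, come from \cite[Section 3]{BK}. We shorten the first by averaging over a frequency before applying the large sieve, which removes the count of points on conics used there. Shifting by multiples of a period is Heath-Brown's $q$-analogue of van der Corput's method \cite{HB78}. Proposition~\ref{prop:exp} takes the place of \cite[Lemma 3.1]{CI1}, and shares with it the merging of two variables before Cauchy's inequality. Zagier's $L$-series \cite{Za} was combined with finite Fourier expansions and the Weyl bound by Soundararajan and Young \cite{SY}, in their work on prime geodesics. The final M\"obius inversion follows \cite{CU}.

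\subsection{Outline of the proof}
In Section~\ref{sec:prelim} we write a class number of discriminant about $\pm R^2$ as a smooth sum of length about $R$, whose terms are periodic in the discriminant. The zero frequency gives the main terms. The other frequencies lead to sums $T(J,L)$, in which the period has size $J$ and the frequency has size $1/L$. Up to small powers of $R$, we prove in Sections~\ref{sec:char} and~\ref{sec:exp} that $T(J,L)$ is bounded by each of
\[
(JL)^{1/4}+J^{1/2}L^{-1/4},\qquad R^{1/3}LJ^{-1/2}+1,\qquad (R/L)^{1/2}+R^{3/10}.
\]
One of these is always $O(R^{13/42})$. In Section~\ref{sec:proofs} we deduce the theorems.

\subsection{Notation}
As usual $e(x)=e^{2\pi ix}$, $\widehat F(t)=\int F(x)e(-tx)\,dx$, and $\chi_D=(D/\cdot)$ is the Kronecker symbol. The functions $\mu$, $\Lambda$ and $\tau$ are the M\"obius, von Mangoldt and divisor functions. We fix $0<\eps\le\frac1{10}$, on which implied constants may depend. We write $X\lle Y$ if $X\ll R^{c\eps}Y$ for an absolute constant $c$. A \emph{weight} is a smooth function supported in $[\frac12,2]$ whose derivatives of each order are bounded independently of all parameters.

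\section{Class numbers and Gauss sums}\label{sec:prelim}

This section contains an exact formula for class numbers, the Fourier expansion of its coefficients, and the definition of $T(J,L)$.

\subsection{Class numbers}
Put $\fh(D)=h(D)\log\varepsilon_D$ for $D>0$ and $\fh(D)=h(D)$ for $D<0$, except that $\fh(-3)=\frac13$ and $\fh(-4)=\frac12$. For $D\neq0$ let
\[
\cN(D)=\sum_{d^2\mid D}\fh(D/d^2).
\]
For any integer $D$ let
\[
\rho_a(D)=\#\{b\bmod2a:\ b^2\equiv D\ (\mathrm{mod}\ 4a)\},\qquad A_m(D)=\sum_{a\mid m}\mu(m/a)\rho_a(D).
\]
If $D\equiv2,3\pmod4$, then $\cN(D)$ and all $A_m(D)$ vanish. Any other $D\ne0$ has the form $D_0f^2$, where $D_0$ is a fundamental discriminant or $1$. We then have the classical evaluation (see \cite[Proposition 3]{Za} or \cite[Section 2]{SY})
\begin{equation}\label{eq:zagier}
\cL(s,D):=\zeta(2s)\sum_{m\ge1}\frac{A_m(D)}{m^s}=\sum_{d\mid f}d^{1-2s}L(s,\chi_{D/d^2})=f^{-s}P_D(s)L(s,\chi_{D_0}),
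\end{equation}
where $P_D(s)=\sum_{abd=f}\mu(d)\chi_{D_0}(d)a^sb^{1-s}=P_D(1-s)$.

Let $\Gamma_+(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_-(s)=\Gamma_+(s+1)$. With $\pm$ the sign of $D$, the function
\[
\cL^*(s,D)=|D|^{s/2}\Gamma_\pm(s)\cL(s,D)
\]
is invariant under $s\mapsto1-s$, by the functional equation of $L(s,\chi_{D_0})$. For non-square $D$, Dirichlet's class number formula reads $\fh(D)=|D|^{1/2}\Gamma_\pm(1)L(1,\chi_D)$. Hence $\cN(D)=\cL^*(1,D)$ for such $D$, by \eqref{eq:zagier}. Define
\[
W_\pm(y)=\frac1{2\pi i}\int_{(2)}\Gamma_\pm(s)\zeta(2s)\Big(\frac1s+\frac1{s-1}\Big)y^{-s}\,ds,\qquad c_0=1+\frac{\gamma-\log4\pi}2,
\]
where $\gamma$ is Euler's constant.

\begin{lemma}\label{lem:exact}
For every integer $D\ne0$, of sign $\pm$,
\begin{equation}\label{eq:exact}
\cN(D)=\sum_{m\ge1}A_m(D)W_\pm\Big(\frac m{\sqrt{|D|}}\Big)-\one_{D=f^2}\,f\Big(\log f+c_0-\sum_{d\mid f}\frac{\Lambda(d)}d\Big).
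\end{equation}
The functions $W_\pm$ are real, and for $y>0$ and all $j,A\ge0$ they satisfy
\begin{gather}
y^jW_\pm^{(j)}(y)\ll_{j,A}y^{-1}(1+y)^{-A},\label{eq:Wbound}\\
W_-(y)=\frac\pi{6y}-\frac12+O(y),\qquad W_+(y)=\frac{\pi^2}{6y}+\log\frac y{2\pi}+c_0+O(y).\label{eq:Wasymp}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $D\equiv0,1\pmod4$. The sum over $m$ equals
\[
\frac1{2\pi i}\int_{(2)}\cL^*(s,D)\Big(\frac1s+\frac1{s-1}\Big)ds.
\]
On the line $s=\frac12+it$ the integrand is odd in $t$, so the integral equals the residue at $s=1$. For non-square $D$ this residue is $\cN(D)$. For $D=f^2$ we have $\cN(D)=0$ and $\cL^*(s,D)=P_D(s)\Gamma_+(s)\zeta(s)$, where
\[
\Gamma_+(s)\zeta(s)=\frac1{s-1}+c_0-1+O(|s-1|),\quad P_D(1)=f,\quad P_D'(1)=f\Big(\log f-\sum_{d\mid f}\frac{\Lambda(d)}d\Big).
\]
So the residue is the term subtracted in \eqref{eq:exact}.

In the integral defining $W_\pm$, the pole of $\zeta(2s)$ is cancelled by the zero of $\frac1s+\frac1{s-1}$, and the pole of $\Gamma_-$ at $-1$ is cancelled by $\zeta(-2)=0$. The only poles in $\Re s\ge-1$ are therefore $1$ and $0$. Moving the contour to $\Re s=-1$ and using $\zeta(0)=-\frac12$, $\zeta'(0)=-\frac12\log2\pi$, we get \eqref{eq:Wasymp}. For \eqref{eq:Wbound}, differentiate under the integral sign, and move the contour to $\Re s=\frac34$ if $y\le1$ and far to the right if $y>1$.
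\end{proof}

\subsection{Gauss sums}
From now on we fix $r\in\{1,2\}$, consider $D=r^2n$ with $n\in\Z$, and put $q=4/r^2$. For rational $\xi$, let $g(\xi)$ be the mean value of the periodic sequence $(e(\xi b^2))_{b\in\Z}$. We use three standard facts (see \cite[Chapter 1]{BEW}). If $\xi$ has denominator $c$, then $|g(\xi)|\le\sqrt{2/c}$. If $c$ is odd and $(k,c)=1$, then $g(k/c)=(\frac kc)g(1/c)$. Finally, the reciprocity law of Landsberg and Schaar states that
\begin{equation}\label{eq:recip}
g(\xi)=e(\tfrac18)\sqrt{2\xi}\;g\Big(-\frac1{4\xi}\Big)\qquad(\xi>0).
\end{equation}
For $k\in\Z$ and $m\ge1$ put
\[
G(k,m)=\one_{(k,m)=1}\sqrt m\,g\Big(\frac k{qm}\Big),\qquad a_m(n)=\frac2rA_m(r^2n).
\]
Thus $|G(k,m)|\le\sqrt2$ and $G(-k,m)=\overline{G(k,m)}$.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(i)] For all $n\in\Z$ we have $a_m(n)=m^{-1/2}\sum_{k\bmod qm}G(k,m)e(-kn/qm)$.
\item[(ii)] If $k\ge1$, then $G(k,m+4k)=G(k,m)$.
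\item[(iii)] If $m_0$ is the odd part of $m$, then $G(k,m)=\eta_m(k)(\frac k{m_0})$, where $\eta_m$ has period $8$ and $|\eta_m|\le\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For both values of $r$,
\[
\frac2r\rho_a(r^2n)=\#\{b\bmod qa:\ b^2\equiv n\ (\mathrm{mod}\ qa)\}=\sum_{k\bmod qa}g\Big(\frac k{qa}\Big)e\Big(-\frac{kn}{qa}\Big).
\]
For $m\mid a$, the terms with $(k,a)=a/m$ add up to the right side of (i). So (i) follows by M\"obius inversion.

By \eqref{eq:recip}, $G(k,m)=\one_{(k,m)=1}e(\frac18)\sqrt{2k/q}\,g(-qm/4k)$, which gives (ii).

For (iii), write $qm=2^\alpha m_0$ and let $(k,m)=1$. By the Chinese remainder theorem,
\[
g\Big(\frac k{qm}\Big)=g\Big(\frac{km_0}{2^\alpha}\Big)g\Big(\frac{2^\alpha k}{m_0}\Big)=g\Big(\frac{km_0}{2^\alpha}\Big)g\Big(\frac{2^\alpha}{m_0}\Big)\Big(\frac k{m_0}\Big).
\]
The first factor depends only on $k\bmod8$. Indeed, either $m$ is odd and $2^\alpha\le4$, or $k$ is odd, and integers congruent to $1$ modulo $8$ are squares modulo $2^\alpha$. When $k$ and $m$ are both even we take $\eta_m(k)=0$.
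\end{proof}

\subsection{The double sum}
Let $n$ be an integer of either sign, with $R=\sqrt{|n|}$ large. For weights $v,w$ and for
\begin{equation}\label{eq:range}
1\le J\le R^{1+\eps},\qquad L\ge1,
\end{equation}
define
\[
T(J,L)=\frac LJ\sum_{m\ge1}\frac{w(m/J)}{\sqrt m}\sum_{k\ge1}G(k,m)\,v\Big(\frac{Lk}{qm}\Big)e\Big(-\frac{kn}{qm}\Big).
\]
We always write $K=J/L$. Only the terms with $k\le16K$ can be non-zero. In estimating $T(J,L)$ we may therefore assume that $K\ge\frac1{16}$, so that $L\lle R$.

\section{Character sums}\label{sec:char}

We prove two bounds for $T(J,L)$ that are useful when $L$ is small. The first rests on the quadratic large sieve \cite[Corollary 2]{HB95}: for $B,Z\ge1$ and complex numbers $z_\ell$,
\begin{equation}\label{eq:HB}
\sum_{\substack{b\le B\\ b\text{ odd, squarefree}}}\Big|\sum_{\ell\le Z}z_\ell\Big(\frac\ell b\Big)\Big|^2\ll(BZ)^\eps(B+Z)\sum_{\substack{\ell_1,\ell_2\le Z\\ \ell_1\ell_2\text{ a square}}}|z_{\ell_1}z_{\ell_2}|.
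\end{equation}
The last sum has $O(Z\log2Z)$ terms.

\begin{lemma}\label{lem:sieve}
We have $T(J,L)\lle(JL)^{1/4}+J^{1/2}L^{-1/4}$.
\end{lemma}

\begin{proof}
Let $S_m(\alpha)=\sum_{k\le16K}(\frac k{m_0})e(k\alpha)$. Insert Lemma~\ref{lem:gauss}(iii) in $T(J,L)$, and expand $\eta_m$ and $v$ in additive characters. This gives
\[
T(J,L)\ll LJ^{-3/2}\sum_{m\le2J}\sup_\alpha|S_m(\alpha)|.
\]
The trigonometric polynomial $S_m^2$ has at most $32K$ terms. By Cauchy's inequality and Parseval's identity,
\[
\sup_\alpha|S_m(\alpha)|^4\le32K\int_0^1|S_m(\alpha)|^4\,d\alpha.
\]
Write $m=bc$, where $b$ is odd and squarefree and $c$ is a square or twice a square. Fix $c$ and put $B=2J/c$. For each $\alpha$ we have $S_{bc}(\alpha)^2=\sum_{\ell\le256K^2}z_\ell(\frac\ell b)$, where $z_\ell$ is independent of $b$ and $|z_\ell|\le\tau(\ell)$. Applying \eqref{eq:HB} and integrating over $\alpha$, we obtain
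\[
\sum_{b\le B}\sup_\alpha|S_{bc}(\alpha)|^4\lle K^3(B+K^2).
\]
H\"older's inequality now gives $\sum_{b\le B}\sup_\alpha|S_{bc}(\alpha)|\lle BK^{3/4}+B^{3/4}K^{5/4}$. Since $\sum c^{-3/4}$ converges over the admissible $c$,
\[
T(J,L)\lle LJ^{-3/2}\big(JK^{3/4}+J^{3/4}K^{5/4}\big)=(JL)^{1/4}+J^{1/2}L^{-1/4}.\qedhere
\]
\end{proof}

The second bound uses an estimate of the shape
\begin{equation}\label{eq:Lhyp}
L(s,\chi_{D_0})\ll|D_0|^{\lambda}|s|^A\qquad(\Re s=\sigma)
\end{equation}
for all fundamental discriminants $D_0\ne1$, where $\frac12\le\sigma<1$, $\lambda\ge0$ and $A$ are fixed. Conrey and Iwaniec \cite[Corollary 1.5]{CoI} proved \eqref{eq:Lhyp} with
\begin{equation}\label{eq:CI}
(\sigma,\lambda)=(\tfrac12,\tfrac16+\eps).
\end{equation}

\begin{lemma}\label{lem:weyl}
If \eqref{eq:Lhyp} holds and $L\le R$, then $T(J,L)\lle R^{2\lambda}LJ^{\sigma-1}+1$.
\end{lemma}

\begin{proof}
Poisson summation gives $L\sum_{j\in\Z}v(L(\xi+j))=\sum_{j\in\Z}\widehat v(j/L)e(j\xi)$. Taking $\xi=k/qm$ and using Lemma~\ref{lem:gauss}(i), we find that
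\[
T(J,L)=\sum_{j\in\Z}\widehat v(j/L)\cdot\frac1J\sum_{m\ge1}a_m(n-j)w(m/J).
\]
Since $a_m\ll\sqrt m$, the terms with $|j|>R^\eps L$ contribute $O(1)$. For the others, $D=r^2(n-j)$ satisfies $|D|\asymp R^2$, and we may assume that $D\equiv0,1\pmod4$. With $\widetilde w$ the Mellin transform of $w$,
\[
\sum_{m\ge1}A_m(D)w(m/J)=\frac1{2\pi i}\int_{(2)}\frac{\cL(s,D)}{\zeta(2s)}\widetilde w(s)J^s\,ds.
\]
For $\Re s\ge\frac12$ we have $f^{-s}P_D(s)\ll f^\eps$ and $1/\zeta(2s)\ll\log(2+|s|)$. By \eqref{eq:zagier} and \eqref{eq:Lhyp}, the integral moved to $\Re s=\sigma$ is $\lle R^{2\lambda}J^\sigma$; if $D_0=1$ we use the polynomial growth of $\zeta(s)$. A pole is crossed only when $D$ is a square, and its residue is $O(J)$. As $L\le R$, this happens for $O(R^\eps)$ values of $j$. Summing over $j$ proves the lemma.
\end{proof}

\section{Exponential sums}\label{sec:exp}

For large $L$ we use only the size of $G(k,m)$ and its periodicity in $m$.

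\begin{proposition}\label{prop:exp}
We have $T(J,L)\lle(R/L)^{1/2}+R^{3/10}$.
\end{proposition}

We first estimate some integrals. Let $u$ be a smooth function supported in $[\frac1{32},\frac12]$, with bounded derivatives, and let $Y=-n/4q$, so that $|Y|\asymp R^2$. For real $x$ and integers $a,b,c$ put
\[
\psi(x)=u(x/L)e(Y/x),\qquad I(a,b,c)=\int\psi(x)\overline{\psi(x+a)\psi(x+b)}\,\psi(x+c)\,dx.
\]
We shall use the first and second derivative tests \cite[Lemmas 4.2 and 4.4]{Ti}. The integral of $e(\Phi)$ over an interval is $O(1/\Delta)$ if $\Phi'$ is monotone and $|\Phi'|\ge\Delta$, and it is $O(\Delta^{-1/2})$ if $|\Phi''|\ge\Delta$. By partial integration, an amplitude of bounded size and variation may be inserted.

\begin{lemma}\label{lem:int}
We have
\begin{align}
\int\psi(x)\overline{\psi(x+a)}\,dx&\ll L^3R^{-2}|a|^{-1}&&(a\ne0),\label{eq:int1}\\
I(a,0,c)&\ll L^3R^{-2}|a-c|^{-1}&&(a\ne c),\label{eq:int2}\\
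I(a,b,c)&\ll L^{5/2}R^{-1}|ab|^{-1/2}&&(ab\ne0).\label{eq:int3}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds are immediate from the first derivative test. In the third, $x$ runs over the interval on which $x$, $x+a$, $x+b$ and $x+c$ all lie in $[L/32,L/2]$. In particular we may assume that $|a|,|b|\le L$. The phase is $Y\varphi(x)$, where
\[
\varphi(x)=\frac1x-\frac1{x+a}-\frac1{x+b}+\frac1{x+c}.
\]
We claim that, for a small absolute constant $\delta>0$,
\begin{equation}\label{eq:dichotomy}
|\varphi'(x)|\le\delta|ab|L^{-4}\quad\Longrightarrow\quad|\varphi''(x)|\gg|ab|L^{-5}.
\end{equation}
Put $y_d=(x+d)^{-2}$ and $p(y)=y^{3/2}$. Then
\[
\varphi'=-y_0+y_a+y_b-y_c,\qquad\tfrac12\varphi''=p(y_0)-p(y_a)-p(y_b)+p(y_c).
\]
Let $y^*=y_a+y_b-y_0=y_c+\varphi'$. Under the hypothesis of \eqref{eq:dichotomy}, all of $y_0,y_a,y_b,y_c,y^*$ are $\asymp L^{-2}$, and
\[
p(y^*)-p(y_c)\ll L^{-1}|\varphi'|\le\delta|ab|L^{-5}.
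\]
On the other hand,
\[
p(y_0)-p(y_a)-p(y_b)+p(y^*)=\int_0^{y_a-y_0}\!\!\int_0^{y_b-y_0}p''(y_0+s+t)\,ds\,dt.
\]
Here $p''\asymp L$, $|y_a-y_0|\asymp|a|L^{-3}$ and $|y_b-y_0|\asymp|b|L^{-3}$. So the double integral has absolute value $\asymp|ab|L^{-5}$, and \eqref{eq:dichotomy} follows.

Since $\varphi$ is a rational function of bounded degree, the range of integration splits into $O(1)$ intervals, on each of which $\varphi'$ is monotone and either $|\varphi'|\ge\delta|ab|L^{-4}$ or $|\varphi''|\gg|ab|L^{-5}$. Put $Z=R^2|ab|L^{-3}$. An interval of the first kind contributes $O(\min\{L,L/Z\})$, and one of the second kind contributes $O(LZ^{-1/2})$. Both are $O(LZ^{-1/2})$, which is \eqref{eq:int3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
By Mellin inversion, $y^{-1/2}w(y)=\int w^\sharp(t)y^{it}\,dt$ with $w^\sharp$ rapidly decreasing. If $x=m/4k$, then $m/J=(4k/K)(x/L)$ and $e(-kn/qm)=e(Y/x)$. Hence
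\[
|T(J,L)|\le LJ^{-3/2}\int|w^\sharp(t)|\,U\,dt,\qquad U=\sum_{k\le16K}\Big|\sum_mG(k,m)\psi\Big(\frac m{4k}\Big)\Big|,
\]
where $\psi$ is formed with $u(y)=y^{it}v(1/(4qy))$. This function is supported in $[\frac1{32},\frac12]$, and $u^{(j)}\ll_j(1+|t|)^j$. The argument below uses only $O_\eps(1)$ derivatives of $u$, and $U$ is homogeneous in $u$. It therefore suffices to prove, for $u$ with bounded derivatives, that
\begin{equation}\label{eq:goal}
L^2J^{-3}U^2\lle R/L+R^{3/5}.
\end{equation}

Let $H$ be an integer with $1\le H\le L$. By Lemma~\ref{lem:gauss}(ii) we may extend $G(k,\cdot)$ to $\Z$ with period $4k$, and then
\[
\sum_mG(k,m)\psi\Big(\frac m{4k}\Big)=\frac1H\sum_{m\in\Z}G(k,m)\sum_{h=1}^H\psi\Big(\frac m{4k}+h\Big).
\]
The sum over $h$ is non-zero for only $O(KJ)$ pairs $(k,m)$. We apply Cauchy's inequality to these pairs and open the square. This removes the Gauss sums and gives
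\[
U^2\ll\frac{KJ}H\Big(KJ+\Big|\sum_{k\le16K}\sum_{m\in\Z}F\Big(\frac m{4k}\Big)\Big|\Big),\qquad F(x)=\sum_{0<|h|<H}\Big(1-\frac{|h|}H\Big)\psi(x)\overline{\psi(x+h)}.
\]
The function $F$ does not depend on $k$, and Poisson summation gives $\sum_mF(m/4k)=4k\sum_{4k\mid\ell}\widehat F(\ell)$. Consequently
\begin{equation}\label{eq:poisson}
L^2J^{-3}U^2\ll\frac JH+\frac KH|\widehat F(0)|+\frac1H\sum_{\ell\ne0}\tau(|\ell|)|\widehat F(\ell)|.
\end{equation}
By \eqref{eq:int1} we have $\widehat F(0)\lle L^3R^{-2}\lle L$. So the first two terms are $\lle J/H\lle R/H$.

Put $\Omega=R^2HL^{-3}+L^{-1}$, and note that $\Omega\lle R^2HL^{-3}$. On the support of $\psi(x)\overline{\psi(x+h)}$, the $j$th derivative of its phase $Y/x-Y/(x+h)$ is $O_j(R^2HL^{-2-j})$. Hence $F^{(j)}\ll_jH\Omega^j$ and $\widehat F(\ell)\ll_jHL(\Omega/|\ell|)^j$. The terms of the last sum in \eqref{eq:poisson} with $|\ell|>R^\eps\Omega$ therefore add up to $O(1)$. Applying Cauchy's inequality to the others, we get
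\begin{equation}\label{eq:cauchy}
\sum_{\ell\ne0}\tau(|\ell|)|\widehat F(\ell)|\lle1+\Big(\frac{R^2H}{L^3}\sum_{\ell\in\Z}|\widehat F(\ell)|^2\Big)^{1/2}.
\end{equation}
Parseval's identity for the periodic function $\sum_{b\in\Z}F(x+b)$ gives
\[
\sum_{\ell\in\Z}|\widehat F(\ell)|^2=\sum_{b\in\Z}\int F(x)\overline{F(x+b)}\,dx\le\sum_{0<|h|,|h'|<H}\ \sum_{|b|\le L}|I(h,b,b+h')|.
\]
The terms with $b=0$ and $h=h'$ contribute $O(HL)$. By \eqref{eq:int2}, those with $b=0$ and $h\ne h'$ contribute $\lle HL^3R^{-2}\lle HL$. By \eqref{eq:int3}, those with $b\ne0$ contribute $O(H^{3/2}L^3/R)$. Inserting these bounds in \eqref{eq:cauchy} and \eqref{eq:poisson}, we conclude that
\[
L^2J^{-3}U^2\lle\frac RH+\frac RL+R^{1/2}H^{1/4}.
\]
The choice $H=\lfloor\min\{L,R^{2/5}\}\rfloor$ proves \eqref{eq:goal}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We first show how any bound for $T(J,L)$ yields the four formulas, and then insert the bounds proved above.

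\subsection{Transfer to the mean values}

\begin{proposition}\label{prop:transfer}
Let $0<\theta<1$ and $\vartheta=(1+\theta)/2$. Suppose that $T(J,L)\lle R^\theta$ in the range \eqref{eq:range}, for every $\eps$, for $r=1,2$ and for all weights. Then Theorems~\ref{thm:neg} and~\ref{thm:pos} hold with $\vartheta$ in place of $55/84$.
\end{proposition}

\begin{proof}
\emph{Step 1: the non-zero frequencies.} For $n\in\Z$ put
\[
B_m(n)=\frac1{\sqrt m}\sum_{\substack{k\bmod qm\\k\not\equiv0}}G(k,m)\frac{e(-kn/qm)}{1-e(k/qm)}.
\]
Then $B_m(n)\ll\sqrt m\log2m$. Since $G(0,m)=\one_{m=1}$, Lemma~\ref{lem:gauss}(i) gives
\begin{equation}\label{eq:jump}
B_m(n)-B_m(n-1)=a_m(n)-\one_{m=1}.
\end{equation}
Let $V$ be a real function satisfying the bounds \eqref{eq:Wbound}. We claim that
\begin{equation}\label{eq:claim}
\sum_{m\ge1}B_m(\lfloor\pm t\rfloor)V\Big(\frac m{r\sqrt t}\Big)\ll t^{\vartheta+\eps}\qquad(t>0).
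\end{equation}
For bounded $t$ the sum is $O(t)$, because $V(y)\ll y^{-2}$. For large $t$ put $n=\lfloor\pm t\rfloor$, so that $R\asymp\sqrt t$.

Choose a real weight $\omega$ with $\sum_{j\in\Z}\omega(2^jy)=1$ for $y>0$. Choose also a smooth even real function $\phi$, supported in $[-\frac23,\frac23]$, with $\sum_{j\in\Z}\phi(\xi+j)=1$. Pairing $k$ with $-k$, we have
\[
B_m(n)=2\Re\frac1{\sqrt m}\sum_{k\ge1}G(k,m)e\Big(-\frac{kn}{qm}\Big)\frac{\phi(k/qm)}{1-e(k/qm)}.
\]
Let $J$ and $L$ run over $1,2,4,\ldots$. For $m\ge1$ and $\xi>0$,
\[
V\Big(\frac m{r\sqrt t}\Big)=\sum_J\frac RJ\,w_J\Big(\frac mJ\Big),\qquad\frac{\phi(\xi)}{1-e(\xi)}=\sum_LL\,v_L(L\xi),
\]
where
\[
w_J(y)=\frac JR\,\omega(y)V\Big(\frac{Jy}{r\sqrt t}\Big),\qquad v_L(y)=\frac{\omega(y)\phi(y/L)}{L(1-e(y/L))}.
\]
These are weights, by \eqref{eq:Wbound} and because $\xi\phi(\xi)/(1-e(\xi))$ is smooth. The terms with $J>R^{1+\eps}$ contribute $O(1)$ to \eqref{eq:claim}, by the decay of $V$. The rest is $2R\Re\sum_{J,L}T(J,L)$, with $O(\log^2R)$ non-zero terms, and so is $\lle R^{1+\theta}$. As $\eps$ is arbitrary, \eqref{eq:claim} follows.

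By \eqref{eq:jump}, the step function $t\mapsto\pm B_m(\lfloor\pm t\rfloor)$ jumps by $a_m(\pm n)-\one_{m=1}$ at each positive integer $n$. Put $V_\pm(y)=yW_\pm'(y)$, which also satisfies \eqref{eq:Wbound}. For $x>1$ not an integer, partial summation gives
\begin{multline*}
\sum_{n\le x}\big(a_m(\pm n)-\one_{m=1}\big)W_\pm\Big(\frac m{r\sqrt n}\Big)\\
=\pm B_m(\lfloor\pm x\rfloor)W_\pm\Big(\frac m{r\sqrt x}\Big)\pm\int_0^xB_m(\lfloor\pm t\rfloor)V_\pm\Big(\frac m{r\sqrt t}\Big)\frac{dt}{2t}.
\end{multline*}
Summing over $m$ and using \eqref{eq:claim}, we obtain
\begin{equation}\label{eq:zero}
\sum_{n\le x}\sum_{m\ge1}A_m(\pm r^2n)W_\pm\Big(\frac m{r\sqrt n}\Big)=\frac r2\sum_{n\le x}W_\pm\Big(\frac1{r\sqrt n}\Big)+O(x^{\vartheta+\eps}).
\end{equation}
Letting $x$ decrease to an integer, we see that this holds for all $x\ge1$.

\smallskip
\emph{Step 2: the main terms.} Put $M_r^\pm(x)=\sum_{n\le x}\cN(\pm r^2n)$. For the minus sign, \eqref{eq:exact}, \eqref{eq:Wasymp} and \eqref{eq:zero} give at once
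\begin{equation}\label{eq:Mminus}
M_r^-(x)=\frac{\pi r^2}{18}x^{3/2}-\frac r4x+O(x^{\vartheta+\eps}).
\end{equation}
For the plus sign, the sum on the right of \eqref{eq:zero}, with its factor $r/2$, is
\[
\frac{\pi^2r^2}{18}x^{3/2}-\frac{rx}2\Big(\log(r\sqrt x)-\frac12+\log2\pi-c_0\Big)+O(\sqrt x).
\]
From this we must subtract the last term of \eqref{eq:exact}, summed over $f=rj$ with $j\le\sqrt x$. That sum is
\[
\frac{rx}2\Big(\log(r\sqrt x)-\frac12+c_0-\sum_{d\ge1}\frac{\Lambda(d)(d,r)}{d^2}\Big)+O(\sqrt x\log2x),
\]
and the series over $d$ equals $-\zeta'(2)/\zeta(2)+\frac13\log r$. Therefore
\begin{equation}\label{eq:Mplus}
M_r^+(x)=\frac{\pi^2r^2}{18}x^{3/2}-\frac{rx}2\Big(\log x+C+2\frac{\zeta'(2)}{\zeta(2)}+\frac53\log r\Big)+O(x^{\vartheta+\eps}).
\end{equation}

\smallskip
\emph{Step 3: M\"obius inversion.} We have $\fh(D)=\sum_{d^2\mid D}\mu(d)\cN(D/d^2)$. Separating odd and even $d$ when $D=\pm4n$, we get
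\[
\sum_{n\le N}\fh(\pm n)=\sum_{d\le\sqrt N}\mu(d)M_1^\pm\Big(\frac N{d^2}\Big),\qquad\sum_{n\le N}\fh(\pm4n)=\sum_{\substack{d\le\sqrt N\\d\text{ odd}}}\mu(d)\big(M_2^\pm-M_1^\pm\big)\Big(\frac N{d^2}\Big).
\]
Since $\vartheta>\frac12$, the error terms in \eqref{eq:Mminus} and \eqref{eq:Mplus} add up to $O(N^{\vartheta+\eps})$. Let $Z(s)=\zeta(s)$ for the first sum and $Z(s)=(1-2^{-s})\zeta(s)$ for the second. Summation over $d$ turns a main term $\alpha x^{3/2}-x(\beta\log x+\beta')$ into
\[
\frac\alpha{Z(3)}N^{3/2}-\frac N{Z(2)}\Big(\beta\log N+\beta'-2\beta\frac{Z'(2)}{Z(2)}\Big)+O(\sqrt N).
\]
In the second case $Z(3)=\frac78\zeta(3)$, $Z(2)=\pi^2/8$ and $Z'(2)/Z(2)=\zeta'(2)/\zeta(2)+\frac13\log2$, while the main terms of $M_2^--M_1^-$ and $M_2^+-M_1^+$ are
\[
\frac\pi6x^{3/2}-\frac x4\qquad\text{and}\qquad\frac{\pi^2}6x^{3/2}-\frac x2\Big(\log x+C+2\frac{\zeta'(2)}{\zeta(2)}+\frac{10}3\log2\Big).
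\]
Substituting these values gives the four stated main terms. The modified values $\fh(-3)$ and $\fh(-4)$ change the sums by $O(1)$.
\end{proof}

\subsection{Unconditional estimates}

\begin{proof}[Proof of Theorems~\ref{thm:neg} and~\ref{thm:pos}]
By Proposition~\ref{prop:transfer} it is enough to show that $T(J,L)\lle R^{13/42}$. If $L\ge R^{8/21}$, this follows from Proposition~\ref{prop:exp}, since $\frac3{10}<\frac{13}{42}$. Now let $L\le R^{8/21}$. If $J\le R^{1/21}L^2$, Lemma~\ref{lem:sieve} gives
\[
T(J,L)\lle R^{1/42}L^{3/4}\le R^{13/42}.
\]
If $J\ge R^{1/21}L^2$, Lemma~\ref{lem:weyl} and \eqref{eq:CI} give
\[
T(J,L)\lle R^{1/3}LJ^{-1/2}+1\ll R^{13/42}.\qedhere
\]
\end{proof}

\subsection{Conditional estimates}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Either hypothesis implies \eqref{eq:Lhyp} with $(\sigma,\lambda)=(\frac78+\eps,\eps)$. Under (b) this follows from the Phragm\'en--Lindel\"of principle. Under (a) it is Littlewood's classical argument \cite[Section 14.2]{Ti}: the Borel--Carath\'eodory and three circles theorems, applied on discs centred at $2+it$, give
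\[
\log L(\tfrac78+\eps+it,\chi_{D_0})\ll\big(\log(|D_0|(|t|+2))\big)^{1-\delta}
\]
for some $\delta=\delta(\eps)>0$.

If $L\ge R^{2/5}$, then $T(J,L)\lle R^{3/10}$ by Proposition~\ref{prop:exp}. If $L\le R^{2/5}$, then $T(J,L)\lle L^{3/4}\le R^{3/10}$, by Lemma~\ref{lem:sieve} when $J\le L^2$ and by Lemma~\ref{lem:weyl} when $J\ge L^2$. So Proposition~\ref{prop:transfer} applies with $\theta=\frac3{10}$ and $\vartheta=\frac{13}{20}$.
\end{proof}

\begin{remark}
By Gauss's theorem on three squares, $n\ge1$ has $12(\cN(-4n)-2\cN(-n))$ representations as a sum of three squares. Thus \eqref{eq:Mminus} also shows that the ball of radius $R$ about the origin contains $\frac{4\pi}3R^3+O(R^{55/42+\eps})$ points of $\Z^3$, which is \cite[Theorem 1.1]{BK}. Under hypothesis (a) the exponent becomes $13/10$, compared with $1.3044\ldots$ in \cite[Theorem 1.2]{BK}.
\end{remark}

\end{document}
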